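\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_l}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Monodromy and holomorphy for curves]{A short proof of the multivariate monodromy and holomorphy conjectures for curves}
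\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicaise's theorem that Loeser's Monodromy and Holomorphy Conjectures for $p$-adic zeta functions in several variables hold on a smooth surface. We show that the twisted cohomology of one punctured exceptional curve injects into the local cohomology of the complement of the zero locus. The numerical input is the inequality $m(m+1)\geq 0$ for integers $m$. The argument treats both conjectures, and any number of functions, at the same time. It needs neither an A'Campo formula nor the classical inequalities between the numerical data of a minimal resolution.
\end{abstract}

\maketitle

\section{Introduction}

To a polynomial $f$ over $\Q$ in $n$ variables and a prime $p$, Igusa attached the integral
$$Z(s)=\int_{\Z_p^n}|f(x)|^s\,|dx|\,,$$
which turns out to be a rational function of $p^{-s}$. Each component $E_i$ of an embedded resolution of $f$, with numerical data $(N_i,\nu_i)$, gives a candidate $-\nu_i/N_i$ for the real part of a pole. According to the Monodromy Conjecture, for almost all $p$ the candidates that really occur exponentiate to eigenvalues of the local monodromy of $f$. The Holomorphy Conjecture restricts, in a similar way, the characters by which the integral can be twisted without losing all its poles. We refer to \cite{DenefBour} and \cite{VeysIntro} for the background.

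Loeser extended both conjectures to tuples $F=(f_1,\ldots,f_r)$. The eigenvalues are then replaced by the supports of the Alexander modules, introduced by Sabbah \cite{Sabbah} and, in the \'etale setting, by Nicaise \cite{Nic}. The main theorem of \cite{Nic} says that the two extended conjectures hold when $n=2$. The purpose of this paper is to give a simpler proof of that theorem.

Let us describe the earlier proofs. For $n=2$ and $r=1$, the conjectures are theorems of Loeser \cite{Loe} and Veys \cite{VeysHol}, respectively. Rodrigues \cite{Rod} found an elementary proof of the first one, which is further simplified in \cite[\S4]{VeysIntro}; a proof by splice diagrams is in \cite{NV}. The elementary proof has two steps. First, a pole can only come from the strict transform, or from an exceptional curve meeting the other components at least three times. We call such components \emph{essential}. Second, an essential component yields an eigenvalue. By A'Campo's formula, this comes down to showing that a sum of Euler characteristics, with terms of both signs, is negative, and this requires an analysis of the resolution graph. The proof in \cite{Nic} has the same plan. Its second step uses a comparison between \'etale and transcendental Alexander modules, Sabbah's version of A'Campo's formula, the analysis of \cite{Rod}, and Loeser's inequality $\nu_t-N_t\nu_i/N_i<1$ for the neighbours $E_t$ of an exceptional curve $E_i$.

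Later, Budur \cite{Budur} reduced the multivariate Monodromy Conjecture, in its topological form, to the case $r=1$. Stronger statements, about Bernstein--Sato polynomials and ideals, have recently been obtained with heavier tools. Tan \cite{Tan} treats the topological zeta function of a tuple of plane curves by means of twisted residues. Budur, Shi and Zuo \cite{BSZ} use a vanishing theorem to produce roots from the divisors of the log canonical model, for $r=1$ and any $n$.

Our contribution is a new second step. We do not sum over the graph, but work with a single essential curve $E$. A computation of two intersection numbers shows that the relevant rank one local system is ramified somewhere on each branch of the graph at $E$ that does not reach the strict transform. If it is also ramified along the strict transform, two exact sequences then embed its $H^1_c$ on the open part of $E$ in the local cohomology downstairs. This replaces all four ingredients just listed. It involves no reduction to $r=1$, and one statement covers both conjectures.

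Several ideas are borrowed. The use of twisted cohomology on an exceptional curve goes back to \cite{Loe}. The relation between Alexander modules and the cohomology of rank one local systems is developed in \cite{Budur} and \cite{BLSW}. Lemma \ref{genus} is a variant of Artin's inequality $p_a(C)\leq 0$ for effective cycles over a rational singularity \cite{Artin}. The first step is classical (see \cite{Loe}, \cite{DenefEuler}, \cite{DenefBour} and \cite[\S6]{Nic}). We prove it in full along the known lines, with two elementary character sums in place of the trace formula.

The paper is organized as follows. Sections \ref{def} and \ref{alex} introduce the zeta functions and the Alexander modules, and Section \ref{conj} states the result (Theorem \ref{main}). The new argument occupies Section \ref{ess} (Theorem \ref{support}). In Section \ref{form}, we discard the inessential components (Theorem \ref{poles}). The two conjectures are deduced in Section \ref{proofs}.

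\section{Local zeta functions in several variables}\label{def}

\subsection{}
Throughout, $X$ is a smooth surface over a number field $K$, with a nowhere vanishing $2$-form $\omega$, and $F=(f_1,\ldots,f_r)$ is a tuple of regular functions on $X$. A component of $X$ on which some $f_j$ is zero contributes nothing to the integral below, so we assume there is none. Let $D$ be the reduced zero locus of $f_1\cdots f_r$, and let $\iota:U\to X$ be the inclusion of its complement.

For a finite place $\gP$ of $K$, we write $R$ for the completed valuation ring, $P$ for its maximal ideal, and $k$ for its residue field, of characteristic $p$ and cardinality $q$. The choice of a uniformizer gives an angular component map $\ac$, with values in $k$. Fix a model $\cX$ of $X$ over the integers of $K$. For almost all $\gP$, we can form
$$Z(s)=Z_\phi(F_\gP,\chi;s)=\int_{\cX(R)}\phi\,\prod_{j=1}^r\chi_j(\ac f_j)\,|f_j|^{s_j}\,|\omega|\,.$$
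Here $\chi=(\chi_1,\ldots,\chi_r)$ is a tuple of characters of $k^\times$, and $\phi$ is \emph{residual}, that is, it factors through $\cX(k)$. The integral converges if all $\Re(s_j)>0$. By Proposition \ref{denef} it is rational in the $q^{-s_j}$, and the real parts of its poles fill out finitely many affine hyperplanes in $\R^r$. These are the \emph{polar hyperplanes} of $Z$.

\subsection{The resolution}\label{res}
We construct $h:Y\to X$ in rounds. In each round, we blow up all the points of the strict transform of $D$ at which it is singular, or at which the reduced total transform does not have normal crossings. By embedded resolution of curves the process stops, and the result is defined over $K$.

Let $E_i$, $i\in T$, be the irreducible components of $h^{-1}(D)$ over $\bar K$. Let $\tilde D$ be the strict transform of $D$, which is smooth. The exceptional fibers of $h$ are trees of projective lines. The construction has two further properties.
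\begin{enumerate}
\item[(a)] Every center lies on the strict transform of $D$.
\item[(b)] Two distinct components that meet are not Galois conjugate. Indeed, the exceptional curves created in one round are disjoint, and so are the components of $\tilde D$.
\end{enumerate}
We write $E_i^o$ for the complement in $E_i$ of the other components. We call $E_i$ \emph{essential} if $E_i\subset\tilde D$, or if $E_i\setminus E_i^o$ has at least three points.

\subsection{Numerical data}
Define $N_i=(N_i^1,\ldots,N_i^r)\in\N^r\setminus\{0\}$ and $\nu_i\geq1$ by
$$\dv(f_j\circ h)=\sum_i N_i^jE_i\,,\qquad K_Y:=\dv(h^*\omega)=\sum_i(\nu_i-1)E_i\,.$$
We put $N_is=\sum_jN_i^js_j$ and $\chi^{N_i}=\prod_j\chi_j^{N_i^j}$. Let $\alpha_i$ be the affine function $N_is+\nu_i$, and $H_i\subset\R^r$ its zero set. Consider the divisor
$$\Delta(s)=\sum_{i\in T}(1-\alpha_i(s))E_i\,.$$
Since $K_Y+\Delta(s)=-\sum_js_j\dv(f_j\circ h)$, every exceptional curve $E$ satisfies
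\begin{equation}\label{rel}
(K_Y+\Delta(s))\cdot E=0\qquad\mbox{and}\qquad (K_Y+E)\cdot E=-2\,,
\end{equation}
the second equality being the adjunction formula.

\section{Alexander modules and rank one sheaves}\label{alex}

\subsection{}
We recall the definitions of \cite[\S3]{Nic}, which are based on \cite{GabLoe}. In this section we work over $\bar K$. Fix a prime $l$, an isomorphism $\Ql\simeq\C$, and an embedding $\bar K\subset\C$. We obtain a topological basis $\gamma_1,\ldots,\gamma_r$ of $\pi_1(\G_m^r)$. The continuous characters $\pi_1(\G_m^r)\to\Ql^\times$ are the closed points of a scheme $\cC=\cC(\G^r_{m,\bar K})$. For $a\in\Q^r$, let $\varphi(a)$ be the character $\gamma_j\mapsto\exp(2\pi\sqrt{-1}\,a_j)$. We denote by $\cL_a$ the pull-back under $F$ of the corresponding Kummer sheaf. It is a lisse $\Ql$-sheaf of rank one on $U$.

The connected components of $\cC$ are indexed by the characters $\theta$ of finite order prime to $l$. Let $\Lambda$ be the ring of integers of a finite extension of $\Q_l$ containing the values of $\theta$. The component of $\theta$ is the spectrum of $\Ql\otimes_\Lambda\Lambda[[x_1,\ldots,x_r]]$. Let $L_\theta$ be the rank one $\Lambda[[x_1,\ldots,x_r]]$-sheaf on $\G_m^r$ on which $\gamma_j$ acts by $\theta(\gamma_j)(1+x_j)$. For a geometric point $\xi$ of $D$, the \emph{Alexander module} $\cA^b_{F,\xi}=\cA^b_{F,\xi}(\Ql)$ is the coherent sheaf on $\cC$ given on this component by the $b$-th cohomology of
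\begin{equation}\label{complex}
\Ql\otimes_\Lambda(R\iota_*F^*L_\theta)_\xi\,.
\end{equation}
It is zero for all but finitely many $b$.

\begin{lem}\label{fiber}
If $(R\iota_*\cL_a)_\xi\neq0$, then $\varphi(a)\in\Supp\cA^b_{F,\xi}$ for some $b$.
\end{lem}

\begin{proof}
Write $\varphi(a)(\gamma_j)=\theta(\gamma_j)(1+c_j)$, where $\theta$ has order prime to $l$ and $1+c_j$ has $l$-power order. Enlarging $\Lambda$, we may assume that the $c_j$ lie in its maximal ideal. The Koszul complex of the regular sequence $(x_j-c_j)_j$, tensored with $F^*L_\theta$, resolves a $\Lambda$-model of $\cL_a$. So $(R\iota_*\cL_a)_\xi$ is the derived fiber of the complex (\ref{complex}) at $\varphi(a)$. This fiber is zero if the complex is acyclic near $\varphi(a)$.
\end{proof}

Our proof that $(R\iota_*\cL_a)_\xi\neq0$ will only depend on which of the numbers $N_ia$ are integers. Sign conventions for Kummer sheaves therefore play no role.

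\section{The conjectures}\label{conj}

\subsection{}\label{bar}
For a rational affine hyperplane $H\subset\R^r$, let $\cH$ be the Zariski closure of $\varphi(H\cap\Q^r)$ in $\cC$.

Let $p\neq l$. The group $(k^\times)^r$ is a quotient of the tame fundamental group of $\G^r_{m,\bar k}$, which is the prime-to-$p$ factor of $\pi_1(\G^r_{m,\bar K})$. Thus $\chi$ is a point of $\cC(\G^r_{m,\bar k})$, and restriction of characters defines a map $\rho:\cC\to\cC(\G^r_{m,\bar k})$. This map is an isomorphism on the groups of characters of finite order prime to $p$.

A cotorus in $\cC$ is the subgroup of characters coming from a quotient torus of $\G_m^r$. If $\Sigma$ is a finite union of translates $\theta\cdot C$ of cotori by characters of finite order, then $\overline\Sigma$ denotes the union of all the $\theta^m\cdot C$ with $m\geq1$. We only need to know that $\overline\Sigma$ contains the positive powers of every character in $\Sigma$.

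\subsection{}
The following statement is the two-dimensional case of Loeser's conjectures, as formulated in \cite[\S4]{Nic}.

\begin{theorem}[Nicaise]\label{main}
For almost all $\gP$, for every $\chi$, and for every residual $\phi$, the following holds.

\noindent(i) (Monodromy) If $H$ is a polar hyperplane of $Z$, then each irreducible component of $\cH$ lies in $\Supp\cA^b_{F,\xi}$, for some $b$ and some geometric point $\xi$ of $D$.

\noindent(ii) (Holomorphy) If $Z$ is not holomorphic on $\C^r$, then $\chi\in\rho(\overline{\Supp\cA^b_{F,\xi}})$, for some $b$ and some geometric point $\xi$ of $D$.
\end{theorem}

\section{Essential components and monodromy}\label{ess}

\subsection{Two intersection numbers}
We work over $\bar K$ in this section as well.

\begin{lem}\label{genus}
Let $C\neq0$ be an integral linear combination of exceptional curves, with $C\cdot\tilde D\geq0$. Then $C\cdot(C+K_Y)\leq-2$.
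\end{lem}

\begin{proof}
Write $h$ as a sequence of blow-ups of single points. Let $G_n$ be the total transform on $Y$ of the $n$-th exceptional curve. The $G_n$ form a basis of the group of exceptional divisors. They are mutually orthogonal, $G_n^2=-1$, and $K_Y=\sum G_n$. Moreover, $G_n\cdot\tilde D$ is the multiplicity of the strict transform of $D$ at the $n$-th center, which is positive by (a). So if $C=\sum m_nG_n$, the hypotheses force some $m_n$ to be positive. Hence
$$C\cdot(C+K_Y)=-\sum_nm_n(m_n+1)\leq-2\,,$$
because $m(m+1)\geq0$ for every integer $m$.
\end{proof}

\begin{prop}\label{branch}
Let $E=E_i$ be an exceptional curve, and put $\xi=h(E)$. Let $B$ be a connected component of $h^{-1}(\xi)\setminus E^o$ that is disjoint from $\tilde D$. Then for every $s\in H_i$, there is a curve $E_t\subset B$ with $N_ts\notin\Z$.
\end{prop}

\begin{proof}
The set $B$ is a union of exceptional curves. One of them, say $E'$, meets $E$, and $E$ is the only component outside $B$ that meets $B$. Suppose that the statement fails for $s$. Then the part $C$ of $\Delta(s)$ supported on $B$ has integer coefficients. The coefficient of $E$ in $\Delta(s)$ is $1$, so (\ref{rel}) gives
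$$(K_Y+C+E)\cdot E_t=0\qquad\mbox{for all }E_t\subset B\,.$$
If $C=0$, then $K_Y\cdot E'=-1$, and $E'^2=-1$ by adjunction. This contradicts Lemma \ref{genus} for the divisor $-E'$. Thus $C\neq0$, and the lemma applies to both $C$ and $C+E$. It yields
\begin{align*}
-C\cdot E&=C\cdot(C+K_Y)\leq-2\,,\\
C\cdot E-2&=(C+E)\cdot(C+E+K_Y)\leq-2\,.
\end{align*}
Adding the two lines gives $-2\leq-4$, which is absurd.
\end{proof}

\subsection{Characters in the support}
Fix a finite set $\Xi\subset D(\bar K)$, consisting of the singular points of $D$ and of one smooth point of $D$ on each irreducible component.

\begin{theorem}\label{support}
Let $E_i$ be essential, and let $a\in\Q^r$ be such that $N_ia$ is an integer dividing $\nu_i$. Then $\varphi(a)\in\Supp\cA^b_{F,\xi}$, for some $b$ and some $\xi\in\Xi$.
\end{theorem}

\begin{proof}
By Lemma \ref{fiber}, we have to find $\xi\in\Xi$ with $(R\iota_*\cL_a)_\xi\neq0$. Let $\cG$ be the direct image of $\cL_a$ under the open immersion $U\to Y$. The monodromy of $\cL_a$ around $E_t$ is $\exp(2\pi\sqrt{-1}\,N_ta)$, and we call $E_t$ \emph{ramified} if $N_ta\notin\Z$. Since $h^{-1}(D)$ has normal crossings, $\cG$ is zero on the ramified components, and lisse of rank one on the complement of their union.

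If a component of $\tilde D$ is unramified, then $(\iota_*\cL_a)_\xi\neq0$ at the corresponding smooth point $\xi\in\Xi$, and we are done. So assume that all components of $\tilde D$ are ramified. Then $E=E_i$, being unramified, is exceptional. Put $\xi=h(E)\in\Xi$ and $W=h^{-1}(\xi)$.

Every connected component $B$ of $W\setminus E^o$ has a point on a ramified component. This is clear if $B$ meets $\tilde D$. Otherwise, apply Proposition \ref{branch} to
$$s=-\frac{\nu_i}{N_ia}\,a\in H_i\,,$$
and note that $s$ is an integer multiple of $a$. Now $\cG$ is the extension by zero of a lisse sheaf, so the support of a section of $\cG|_B$ is both open and closed in $B$. It misses the point just found, and is therefore empty. Thus $H^0(W\setminus E^o,\cG)=0$.

We obtain two injections
$$H^1_c(E^o,\cG)\hookrightarrow H^1(W,\cG)=(R^1h_*\cG)_\xi\hookrightarrow(R^1\iota_*\cL_a)_\xi\,.$$
The first comes from the long exact sequence for the open subset $E^o$ of $W$. The equality is proper base change. The second is the edge map of the Leray spectral sequence for $U\to Y\to X$. Finally, $\cG$ is lisse of rank one on $E^o$, and the characteristic is zero. So the Euler characteristic of $H^*_c(E^o,\cG)$ is $2-|E\setminus E^o|$, which is negative. Hence $H^1_c(E^o,\cG)\neq0$.
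\end{proof}

\begin{remark}
It is not enough to ask that $N_ia$ be an integer. The essential exceptional curve of the cusp $y^2-x^3$ has $(N,\nu)=(6,5)$. For $a=1/2$ we have $Na=3$, and $-1$ is not an eigenvalue of the monodromy.
\end{remark}

\section{The poles of the local zeta function}\label{form}

\subsection{Good reduction}
Choose a finite Galois extension $K'$ of $K$ over which the centers, the $E_i$, and their intersection points are defined. We exclude the places above $l$ and those that ramify in $K'$. By spreading out, we can exclude finitely many more places, independently of $\chi$ and $\phi$, and assume the following.

The map $h$ extends to a proper morphism $\cY\to\cX$ of smooth $R$-schemes, with reduction $\bar h:\bar Y\to\bar X$. Over the unramified extension of $R$ given by a place of $K'$, the closures of the $E_i$ form a relative strict normal crossing divisor. The divisors of $f_j\circ h$ and $h^*\omega$ have no vertical part. The reductions $\bar E_i$ meet in the same pattern as the $E_i$, and the exceptional ones are projective lines contracted by $\bar h$.

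Frobenius permutes the components and preserves their numerical data. By (b), it fixes each component through a point of $\bar Y(k)$, so such a component is defined over $R$.

\subsection{Denef's formula}
Let $\psi$ generate the character group of $k^\times$, and write $\chi_j=\psi^{m_j}$ with $m_j\in\N$. The function $g=\prod_j(f_j\circ h)^{m_j}$ has order $M_i=\sum_jm_jN_i^j$ along $E_i$. In this section, all congruences are modulo $q-1$. Thus $\chi^{N_i}=1$ if and only if $M_i\equiv0$.

Let $v$ be a nonzero rational function near a $k$-point $y$ of a smooth $k$-variety. If $v=uw^{q-1}$, with $u$ a unit at $y$ and $w$ rational, we put $[v](y)=\psi(u(y))$. This does not depend on the decomposition. If there is no such decomposition, we put $[v](y)=0$. Finally, we set
$$\Gamma_i=\frac{q-1}{q^{\alpha_i}-1}\,.$$

\begin{prop}[Denef \cite{DenefEuler}, for $r=1$]\label{denef}
We have
$$Z(s)=q^{-2}\sum_{y\in\bar Y(k)}\phi(\bar h(y))\,[\bar g](y)\prod_{i\,:\,y\in\bar E_i}\Gamma_i\,.$$
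\end{prop}

\begin{proof}
By properness, $\cY(R)\to\cX(R)$ is bijective outside sets of measure zero, so we can integrate on $\cY(R)$. At $y\in\bar Y(k)$, choose \'etale coordinates over $R$ that vanish at $y$ and include an equation $z_i$ for each component through $y$. By Hensel's lemma, they identify the set of points reducing to $y$ with $P\times P$. Write $g=u\prod z_i^{M_i}$, with $u$ a unit. On $P\times P$, the integrand with respect to the Haar measure is
$$\phi(\bar h(y))\,\psi(\bar u(y))\prod_i\psi^{M_i}(\ac z_i)\,|z_i|^{\alpha_i-1}\,.$$
The integral of the $i$-th factor over $P$ is $q^{-1}\Gamma_i$ if $M_i\equiv0$, and zero otherwise. Any remaining coordinate contributes $q^{-1}$.
\end{proof}

\subsection{Cancellation}
We can now discard the inessential components.

\begin{theorem}\label{poles}
Every polar hyperplane of $Z$ is of the form $H_i$, where $E_i$ is essential and $\chi^{N_i}=1$.
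\end{theorem}

\begin{proof}
Fix a hyperplane $H$. Let $S$ be the set of components $E_i$ with $H_i=H$ and $M_i\equiv0$, and suppose that none of them is essential. Let $A$ be the $\C$-algebra generated by the $q^{\pm s_j}$ and by the $\Gamma_i$ with $H_i\neq H$. We show that $Z\in A$, which implies that $H$ is not polar.

Take a member $E_0$ of $S$. It is exceptional, and it meets the other components in one or two points. Call the components through these points $E_1$ and $E_2$. If there is only one point, we put $N_2=0$ and $\nu_2=1$, so that $\alpha_2=1$, $M_2=0$ and $\Gamma_2=1$. With $e=-E_0^2\geq1$, the relations (\ref{rel}) read in both cases
\begin{equation}\label{two}
\alpha_1+\alpha_2=e\,\alpha_0\,,\qquad\mbox{whence}\qquad M_1+M_2=eM_0\equiv0\,.
\end{equation}
So if one neighbour of $E_0$ is in $S$, then there is a second neighbour, and it is in $S$ too. A finite forest with an edge has a vertex of degree one. Therefore the members of $S$ are pairwise disjoint.

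In Proposition \ref{denef}, a point on no member of $S$ contributes an element of $A$. Since $\phi\circ\bar h$ is constant on $\bar E_0(k)$, it remains to prove that
$$\sigma=\sum_{y\in\bar E_0(k)}[\bar g](y)\prod_{i\,:\,y\in\bar E_i}\Gamma_i$$
lies in $A$. We may assume that $\bar E_0$ contains a $k$-point, so that $\bar E_0\simeq\mathbb{P}^1_k$. Let $y_1,y_2$ be its points of intersection with the other components. If there is only $y_1$, this point is rational, and we let $y_2$ be any other rational point.

Let $\tau$ be a rational function on $\bar Y$ of order one along $\bar E_0$, and let $v$ be the restriction of $\bar g/\tau^{M_0}$ to $\bar E_0$. A different choice of $\tau$ multiplies $v$ by a $(q-1)$-th power. Taking for $\tau$ a local equation at a given point, we see that $[\bar g]=[v]$ on $\bar E_0(k)$. We also see that the order of $v$ is congruent to $M_1$ at $y_1$, to $M_2$ at $y_2$, and to $0$ elsewhere.

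\emph{Suppose that $y_1$ and $y_2$ are rational.} Choose a coordinate $z$ with $y_1=0$ and $y_2=\infty$. Up to a $(q-1)$-th power, $v=cz^{M_1}$ with $c\in k^\times$. If $M_1\not\equiv0$, then
$$\sigma=\psi(c)\,\Gamma_0\sum_{z\in k^\times}\psi^{M_1}(z)=0\,.$$
If $M_1\equiv0$, then also $M_2\equiv0$. As no neighbour of $E_0$ is in $S$, we have $\Gamma_1,\Gamma_2\in A$. By (\ref{two}),
$$\sigma=\psi(c)\,\Gamma_0\,(q-1+\Gamma_1+\Gamma_2)=\psi(c)\,\Gamma_1\Gamma_2\,\frac{q^{e\alpha_0}-1}{q^{\alpha_0}-1}\in A\,.$$

\emph{Suppose that $y_1$ and $y_2$ are conjugate.} They are the roots of a monic irreducible quadratic polynomial $Q(z)$. We have $\alpha_1=\alpha_2$, so (\ref{two}) gives $H_1=H$ and $2M_1\equiv0$. Since $E_1\notin S$, we have $M_1\not\equiv0$. Thus $q$ is odd, and $\eta=\psi^{M_1}$ is the quadratic character. Up to a $(q-1)$-th power, $v=cQ^{M_1}$ with $c\in k^\times$. Therefore
$$\sigma=\psi(c)\,\Gamma_0\Bigl(1+\sum_{z\in k}\eta(Q(z))\Bigr)\,.$$
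The smooth conic $w^2=Q(z)$ has $q+1$ rational points, two of them at infinity. So $\sum_{z\in k}(1+\eta(Q(z)))=q-1$, and $\sigma=0$.
\end{proof}

\section{Proof of the two conjectures for curves}\label{proofs}

Let $\gP$ be any place that was not excluded in Section \ref{form}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Theorem \ref{poles}, we have $H=H_i$ for an essential component $E_i$. Each $a\in H\cap\Q^r$ satisfies $N_ia=-\nu_i$. By Theorem \ref{support}, $\varphi(a)$ lies in
$$\bigcup_{\xi\in\Xi}\ \bigcup_b\ \Supp\cA^b_{F,\xi}\,.$$
This is a finite union of closed sets. Hence it contains $\cH$, and each irreducible component of $\cH$ lies in one of these sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
As $Z$ has a polar hyperplane, Theorem \ref{poles} provides an essential component $E_i$ with $\chi^{N_i}=1$. Choose $a\in\Q^r$ such that $\varphi(a)$ is the lift of $\chi$ under $\rho$ of order prime to $p$. Then $m=N_ia$ is an integer. Adding a vector in $\N^r$ to $a$, we may assume that $m\geq1$. Since $N_i(a/m)=1$, Theorem \ref{support} shows that $\lambda=\varphi(a/m)$ lies in $\Supp\cA^b_{F,\xi}$ for some $b$ and $\xi$. By \ref{bar}, we conclude that $\chi=\rho(\lambda^m)$ belongs to $\rho(\overline{\Supp\cA^b_{F,\xi}})$.
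\end{proof}

\end{document}
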